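\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\dv}{\,\mathrm{dv}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\seq}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[Magnetic Schr\"odinger equation]{An elementary proof of H\"older stability for the
dynamical Schr\"odinger equation in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
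Bellassoued proved that, on a simple Riemannian manifold of dimension $n\geq2$, the
Dirichlet-to-Neumann map of the dynamical Schr\"odinger equation determines the electric
potential and the solenoidal part of the magnetic potential with H\"older stability. We give a
short proof of this theorem. It uses no microlocal analysis, quotes no injectivity or stability
theorem for the ray transform, and needs no estimate for the Schr\"odinger evolution beyond
conservation of the $L^2$ norm. The electric potentials are only Lipschitz, as in the original
statement, and the smallness hypothesis on the magnetic potentials is not needed.\\
{\bf Keywords:} H\"older stability, magnetic Schr\"odinger equation, Dirichlet-to-Neumann map,
geodesic ray transform.
\end{abstract}

\maketitle

\section{Introduction and main results}

We are concerned with recovering an electromagnetic potential from boundary measurements of
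Schr\"odinger waves. Let $(\M,\g)$ be a smooth compact Riemannian manifold with boundary, of
dimension $n\geq2$, with outer unit normal $\nu$. For a real $1$-form $A$ and a real function
$V$, put
$$
d_A=d-iA,\qquad \HH_{A,V}=-d_A^*d_A+V,\qquad P_{A,V}=i\p_t+\HH_{A,V}.
$$
Fix $T>0$, and write $Q=(0,T)\times\M$ and $\Sigma=(0,T)\times\p\M$. The problem
\begin{equation}\label{ibvp}
P_{A,V}U=0\ \text{ in }Q,\qquad U(0,\cdot)=0\ \text{ in }\M,\qquad U=f\ \text{ on }\Sigma
\end{equation}
defines the Dirichlet-to-Neumann (DN) map $\Lambda_{A,V}f=(\p_\nu-iA(\nu))U|_\Sigma$. If
$\varphi$ is smooth, real and zero on $\p\M$, the substitution $U\mapsto e^{i\varphi}U$ shows that
\begin{equation}\label{gauge}
\Lambda_{A+d\varphi,V}=\Lambda_{A,V}.
\end{equation}
So the unknowns of the inverse problem are $V$ and the solenoidal part $A^s$ of $A$.

In Euclidean domains, uniqueness was studied by Eskin \cite{E} and stability by Bellassoued and
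Choulli \cite{BC}. On simple manifolds, H\"older stability is due to Bellassoued and Dos Santos
Ferreira \cite{BD} when $A=0$, and to Bellassoued \cite{B} for the pair $(A^s,V)$, assuming that
the two solenoidal parts are close. Kian and Tetlow \cite{KT} allowed time-dependent coefficients
and removed the closeness assumption, for electric potentials bounded in $W^{5,\infty}$. For the
wave equation, see Montalto \cite{Mo} and Liu, Quan, Saksala and Yan \cite{LQSY}.

The proofs in \cite{B,KT} have a common plan. Exact geometrical optics solutions are built, with
remainders estimated in both $L^2$ and $H^1$. They give a weak bound on $e^{i\I_1A}-1$, where
$\I_1A$ is the ray transform of the difference of the magnetic potentials. The exponential is
expanded, and the quadratic term is absorbed by interpolation. The ray transforms are inverted
with the estimates of Stefanov and Uhlmann \cite{SU} for the normal operators, which rest on
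pseudodifferential parametrices and on earlier injectivity theorems. Here we prove the theorem of
\cite{B} without the $H^1$ remainder estimates, the absorption argument, or the results of
\cite{SU}.

\subsection{Notations and the direct problem}
The inner product $\seq{\cdot,\cdot}$ of vectors or covectors is extended complex-bilinearly, and
$\mathrm{dv}$ is the Riemannian volume. We write $(\cdot,\cdot)_Q$ and $(\cdot,\cdot)_\Sigma$ for
the Hermitian $L^2$ products, and set
$$
\norm{F}_*=\int_0^T\norm{F(t)}_{L^2(\M)}dt,\qquad
\norm{f}_{H^{2,1}(\Sigma)}=\norm{f}_{H^2(0,T;L^2(\p\M))}+\norm{f}_{L^2(0,T;H^1(\p\M))}.
$$
The solenoidal part of a smooth $1$-form $A$ is $A^s=A-d\varphi$, where
$\Delta\varphi=\operatorname{div}A^\sharp$ and $\varphi|_{\p\M}=0$. Dirichlet's principle and
elliptic regularity give
\begin{equation}\label{sol}
\norm{A^s}_{L^2}=\min_{\phi\in H_0^1(\M)}\norm{A-d\phi}_{L^2},\qquad
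\norm{A^s}_{H^k}\leq C_k\norm{A}_{H^k}.
\end{equation}

We shall solve \eqref{ibvp} only for smooth data. Let $\mathscr D$ be the space of smooth
functions on $[0,T]\times\M$ that vanish near $t=0$ and $t=T$. For $A$ smooth and $V$ bounded,
$\HH_{A,V}$ is self-adjoint with domain $H^2(\M)\cap H^1_0(\M)$. If $f=u|_\Sigma$ with
$u\in\mathscr D$, Duhamel's formula gives the solution of \eqref{ibvp} as
\begin{equation}\label{duhamel}
U=u-z,\qquad z(t)=-i\int_0^te^{i(t-s)\HH_{A,V}}(P_{A,V}u)(s)\,ds .
\end{equation}
Since $P_{A,V}u\in\CC^1([0,T];L^2)$, we have
$z\in\CC^1([0,T];L^2)\cap\CC([0,T];H^2\cap H_0^1)$.

We let $\norm{\Lambda_{A_1,V_1}-\Lambda_{A_2,V_2}}$ be the $H^{2,1}(\Sigma)\to L^2(\Sigma)$ norm
computed on these smooth data. It does not exceed the norm used in \cite{B}. (There the term
$iA(\nu)$ in the DN map has the opposite sign. This term cancels in the difference when $A_1=A_2$
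on $\p\M$.)

\subsection{Stable determination}
\begin{definition}
The manifold $(\M,\g)$ is simple if $\p\M$ is strictly convex and
$\exp_x:\exp_x^{-1}(\M)\to\M$ is a diffeomorphism for every $x\in\M$.
\end{definition}
The admissible potentials are real, and belong to the classes of \cite{B}:
\begin{align*}
\mathscr A(m_1,k)&=\{A\in\CC^\infty(\M,T^*\M):\ \norm{A}_{H^k}\leq m_1\},\\
\mathscr V(m_2)&=\{V\in W^{1,\infty}(\M):\ \norm{V}_{W^{1,\infty}}\leq m_2\}.
\end{align*}

\begin{theorem}\label{main}
Let $(\M,\g)$ be simple, of dimension $n\geq2$, let $T,m_1,m_2>0$, and put $k=n+2$. There are an
absolute constant $\kappa\in(0,1)$ and a constant $C=C(\M,\g,T,m_1,m_2)$ with the following
property. If $A_1,A_2\in\mathscr A(m_1,k)$ and $V_1,V_2\in\mathscr V(m_2)$ satisfy $A_1=A_2$ and
$V_1=V_2$ near $\p\M$, then
\begin{equation}\label{mainest}
\norm{A_1^s-A_2^s}_{L^2(\M)}+\norm{V_1-V_2}_{L^2(\M)}
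\leq C\norm{\Lambda_{A_1,V_1}-\Lambda_{A_2,V_2}}^\kappa .
\end{equation}
\end{theorem}
This is the main theorem of \cite{B} without its hypothesis
$\norm{A_1^s-A_2^s}_{\CC^0}\leq\varepsilon$. We obtain $\kappa=1/4320$, having preferred short
arguments to good exponents. Since $dA=dA^s$ and $d:L^2\to H^{-1}$ is bounded, the two corollaries
in \cite{B} follow as well.

\begin{corollary}
Under the same hypotheses, $\norm{dA_1-dA_2}_{H^{-1}(\M)}$ obeys the bound in \eqref{mainest}.
If the two DN maps are equal, then $A_1^s=A_2^s$ and $V_1=V_2$.
\end{corollary}

Three observations shorten the proof.
\begin{enumerate}
\item The pairing $(\Lambda_{A,V}u,v)_\Sigma$ can be computed from arbitrary trial functions $u,v$,
with an error bounded by the \emph{product} of their residuals (Lemma \ref{green}). This is a
version of the variational principle of Kohn \cite{Ko} and Kato \cite{Ka} in scattering theory.
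It lets us work with explicit one-term wave packets throughout.
\item Narrow packets give \emph{pointwise} bounds on the ray transforms, so we can take a logarithm
instead of expanding the exponential. For the wave equation, concentration on a ray goes back to
\cite{RS}, and pointwise bounds appear in \cite{Mo,SY}. The branch of the logarithm is fixed by
connectedness, as in the uniqueness proof of \cite{KT}.
\item Only a conditional H\"older estimate for the ray transform is needed. For smooth integrands
it follows from Stokes' formula, by the method of Mukhometov \cite{Mu}, Bernstein and Gerver
\cite{BG}, and Anikonov and Romanov \cite{AR}. Mollification extends it to Lipschitz functions.
(For injectivity on Lipschitz functions by an energy method, see \cite{IK}.)
\end{enumerate}
We keep from \cite{BD,B} the form of the packets, the integration along rays that produces the
exponential, and the change of gauge made before estimating $V$.

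Section 2 proves the ray transform estimates, and so replaces what \cite{B} quotes from the
literature. Section 3 describes the packets. Sections 4 and 5 treat the magnetic and the electric
potential.

\section{The geodesic ray transform on a simple manifold}

Let $S\M$ be the unit sphere bundle, and $\p_+S\M$ the set of inward unit vectors at points of
$\p\M$. Both carry their Riemannian measures. If $\gamma$ is the maximal geodesic issued from
$(x,\xi)\in\p_+S\M$, we put
$$
\I_1A(x,\xi)=\int_\gamma A,\qquad \I_0V(x,\xi)=\int_\gamma V\,ds .
$$

We recall some standard geometry; see \cite{Sh} and \cite[Chapter 3]{PSU}. A simple manifold is
diffeomorphic to a ball, and lies in the interior of a larger simple manifold $\M_1$, which we fix.
The vector $\exp_x^{-1}(x')$ is smooth in $(x,x')\in\M_1\times\M_1$. By uniqueness of the geodesic
joining two points, a geodesic of $\M_1$ meets $\M$ in a connected set. A geodesic through an
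interior point of $\M_1$ reaches $\p\M_1$ transversally in both directions. Finally, Santal\'o's
formula says that the integral of a continuous function over $S\M_1$ is found by integrating it
along the orbit of the geodesic flow issued from $(x,\xi)\in\p_+S\M_1$, and then over $\p_+S\M_1$
with the weight $\mu=\abs{\seq{\xi,\nu}}$.

\subsection{Smooth $1$-forms and functions}
\begin{lemma}\label{smooth}
Let $\M$ be simple. For real smooth $A$ and $V$ vanishing near $\p\M$,
$$
\norm{A^s}_{L^2(\M)}^2+\norm{V}_{L^2(\M)}^2\leq
C\big(\norm{\I_1A}_{L^2(\p_+S\M)}+\norm{\I_0V}_{L^2(\p_+S\M)}\big)
\big(\norm{A}_{\CC^2}+\norm{V}_{\CC^2}\big),
$$
where $C$ depends only on $(\M,\g)$.
\end{lemma}

\begin{proof}
Extend $A$ and $V$ by zero, and let $Y=\p\M_1$. On $\M\times Y$ define
$$
\psi(x,y)=\operatorname{dist}(x,y),\qquad \xi=\nabla_x\psi,\qquad u(x,y)=\int_y^x(A+V\,ds),
$$
the integral being taken along the geodesic. These functions are smooth, and
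$\norm{u}_{\CC^2}\leq C(\norm{A}_{\CC^2}+\norm{V}_{\CC^2})$. For each $x\in\M$, the map
$y\mapsto\xi$ is a diffeomorphism of $Y$ onto $S_x\M$: its inverse follows the geodesic from
$(x,-\xi)$ until it reaches $Y$. Its Jacobian is bounded above and below, and has a sign
independent of $x$. Differentiating $u$ along the geodesic gives
$\seq{\nabla_xu,\xi}=A(\xi)+V(x)$. In other words,
\begin{equation}\label{split}
p:=\nabla_xu=A^\sharp(x)+q,\qquad q=V(x)\xi+q',\qquad q'\perp\xi .
\end{equation}

We apply Stokes' formula on $\M\times Y$ to
$$
\Theta=d_xu\wedge d_yu\wedge(d_yd_x\psi)^{n-2}.
$$
This form has top degree in $y$, so $d\Theta=d_x\Theta$. As $d_xd_y=-d_yd_x$ and $d_x^2=0$,
$$
d\Theta=d_xu\wedge d_yd_xu\wedge(d_yd_x\psi)^{n-2}
=\pm\,\mathrm{dv}(x)\wedge\det(p,d_yp,d_y\xi,\dots,d_y\xi).
$$
The sign depends only on $n$. For $T_x\M$-valued forms, $\det(\alpha^1,\dots,\alpha^n)$ means
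$\sum_\sigma\operatorname{sgn}(\sigma)\,\alpha^1_{\sigma(1)}\wedge\dots\wedge\alpha^n_{\sigma(n)}$,
with components in a positive orthonormal basis.

Fix $x$ and use $\xi\in S_x\M$ as the variable in place of $y$. Since $A^\sharp(x)$ is now a
constant vector, replacing $p$ by $q$ changes the determinant by the exact form
$d\det(A^\sharp,q,d\xi,\dots,d\xi)$, whose integral is zero. At a point $\xi=e_1$, take a positive
orthonormal basis $e_1,\dots,e_n$, and let $\p_j$ be the derivative on the sphere in the direction
$e_j$, $j\geq2$. Then
\begin{align*}
\frac{\det(q,dq,d\xi,\dots,d\xi)(e_2,\dots,e_n)}{(n-2)!}
&=\sum_{j=2}^n\big(q_1\,\p_jq_j-q_j\,\p_jq_1\big)\\
&=V\big((n-1)V+\operatorname{div}_{S_x\M}q'\big)+|q'|^2 .
\end{align*}
Here we used \eqref{split} and the relation $\p_jq_1=-q_j$, which comes from differentiating
$\seq{q,\xi}=V(x)$. The divergence integrates to zero over the sphere. Stokes' formula therefore
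reads
$$
\int_{S\M}\big((n-1)V^2+|q'|^2\big)=\frac1{(n-2)!}\abs{\int_{\p\M\times Y}\Theta}
\leq C\norm{u}^2_{H^1(\p\M\times Y)}.
$$
Since $|A-d_xu|^2=V^2+|q'|^2$, it follows that
\begin{equation}\label{muk}
\norm{V}_{L^2(\M)}^2+\int_Y\norm{A-d_xu(\cdot,y)}^2_{L^2(\M)}dy
\leq C\norm{u}^2_{H^1(\p\M\times Y)}.
\end{equation}

Let $E:H^1(\p\M)\to H^1(\M)$ be a bounded extension operator. Taking
$\phi=u(\cdot,y)-E(u(\cdot,y)|_{\p\M})$ in \eqref{sol} gives, for every $y\in Y$,
$$
\norm{A^s}_{L^2(\M)}\leq\norm{A-d_xu(\cdot,y)}_{L^2(\M)}+C\norm{u(\cdot,y)}_{H^1(\p\M)}.
$$
Square this, integrate in $y$, and use \eqref{muk}. After an integration by parts on the closed
manifold $\p\M\times Y$, we get
$$
\norm{A^s}_{L^2}^2+\norm{V}_{L^2}^2\leq C\norm{u}^2_{H^1(\p\M\times Y)}
\leq C\norm{u}_{L^2(\p\M\times Y)}\norm{u}_{\CC^2}.
$$
For $x\in\p\M$, we have $u(x,y)=(\I_0V-\I_1A)(x,-\xi)$ if $\xi$ points out of $\M$. Otherwise the
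geodesic has not met $\M$ before $x$, and $u(x,y)=0$. The lemma follows.
\end{proof}

\subsection{Lipschitz functions}
\begin{lemma}\label{lip}
Let $\M$ be simple, and let $V\in\mathscr V(m)$ vanish near $\p\M$. Then
$$
\norm{V}_{L^2(\M)}\leq C\norm{\I_0V}_{L^\infty}^{1/10},\qquad C=C(\M,\g,m).
$$
\end{lemma}

\begin{proof}
Identify $\M_1$ with a ball in $\R^n$ and extend $V$ by zero. In this proof $\I_0$ is the transform
on $\M_1$; this does not change $\sigma:=\norm{\I_0V}_{L^\infty}$. Let $\zeta_h$ be a standard even
mollifier supported in $\{|z|\leq h\}$, and put $V_h=\zeta_h*V$ and $W=V-V_h$. For $h\leq h_0$ these
functions are supported in a fixed compact set $K\subset\M_1^{\rm int}$, and
$$
\norm{W}_{L^\infty}\leq Ch,\qquad \norm{V_h}_{\CC^2}\leq Ch^{-1}.
$$
We need to improve on the trivial bound $\I_0W=O(h)$.

The weight $\mu$ is bounded below on the geodesics that meet $K$. By Santal\'o's formula,
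\begin{equation}\label{santalo}
c\norm{\I_0W}^2_{L^2}\leq\int_{\p_+S\M_1}|\I_0W|^2\mu
=2\int_KW(x)\Big(\int_{S_x\M_1}\int_{r>0}W(\exp_xr\xi)\,dr\,d\xi\Big)\dv(x).
\end{equation}
The substitution $x'=\exp_xr\xi$ turns the bracket into $\int_{\R^n}WG_x\,dx'$. Here $G_x(x')$ is
the product of $\operatorname{dist}(x,x')^{1-n}$, the Jacobian of $\exp_x^{-1}$, and a fixed cutoff
in $\CC_0^\infty(\M_1^{\rm int})$ equal to $1$ on $K$. Hence
$$
|G_x(x')|\leq C|x-x'|^{1-n},\qquad |\nabla G_x(x')|\leq C|x-x'|^{-n}.
$$
Use the first bound where $|x-x'|\leq2h$ and the second elsewhere. For $|z|\leq h$, this gives
$$
\int|G_x(x'+z)-G_x(x')|\,dx'\leq Ch\log(1/h)\leq Ch^{1/2}.
$$
Since $\zeta_h$ is even and $V$ is Lipschitz,
$$
\int WG_x\,dx'=\frac12\iint\big(V(x'+z)-V(x')\big)\big(G_x(x'+z)-G_x(x')\big)\zeta_h(z)\,dx'dz
=O(h^{3/2}).
$$
Thus \eqref{santalo} yields $\norm{\I_0W}_{L^2}\leq Ch^{5/4}$. Now apply Lemma \ref{smooth} to
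$V_h$, with $A=0$, on the simple manifold $\M_1$:
$$
\norm{V}^2_{L^2}\leq Ch^2+C(\sigma+h^{5/4})h^{-1}\leq C(\sigma h^{-1}+h^{1/4}).
$$
Take $h=\sigma^{4/5}$, or let $h\to0$ if $\sigma=0$. If $\sigma^{4/5}>h_0$, the conclusion follows
from $|V|\leq m$.
\end{proof}

\section{Geometrical optics wave packets}

From now on $A_j,V_j$ are as in Theorem \ref{main}, and constants depend only on
$(\M,\g)$, $T$, $m_1$ and $m_2$. We put
$$
A=A_1-A_2,\qquad V=V_1-V_2,
$$
and extend both by zero to $\M_1$. As $k>n/2+2$, the $A_j$ are bounded in $\CC^2(\M)$. Extend
$A_2$ to a real smooth $1$-form bounded in $\CC^2(\M_1)$, and extend $A_1$ as $A_2+A$.

Fix $y\in\p\M_1$ and use polar coordinates $x=\exp_y(r\theta)$, $\theta\in S_y\M_1$. They are smooth
on $\M$, uniformly in $y$. In these coordinates
$$
|dr|=1,\qquad \mathrm{dv}=\varrho\,dr\,d\theta,\qquad \Delta r=\p_r\varrho/\varrho,
$$
with $\varrho>0$. Let $\gamma_\theta$ be the part, possibly empty, of the geodesic
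$r\mapsto\exp_y(r\theta)$ that lies in $\M$. We write $\I_1A(\theta)$ and $\I_0V(\theta)$ for the
integrals over $\gamma_\theta$. The extended $A$ and $V$ are Lipschitz, so
\begin{equation}\label{lipray}
|\I_1A(\theta)-\I_1A(\theta_0)|+|\I_0V(\theta)-\I_0V(\theta_0)|\leq C|\theta-\theta_0|.
\end{equation}
Every maximal geodesic of $\M$ equals $\gamma_{\theta_0}$ for some $y$ and $\theta_0$. All estimates
below are uniform in these two parameters.

The packets have width $h\in(0,h_0]$ and frequency
$$
\lambda=h^{-5},
$$
where $h_0<1$ is so small that $2\lambda T>1+\operatorname{diam}\M_1$. Fix a real
$\chi\in\CC_0^\infty(0,1)$ with $\int\chi^2=1$. By rescaling a bump function, choose a real
$b\in\CC^\infty(S_y\M_1)$ supported in $\{|\theta-\theta_0|\leq h\}$, with $\int b^2d\theta=1$ and
$\norm{b}_{H^l}\leq Ch^{-l}$ for $l\leq2$. For $j=1,2$, define
$$
a=\varrho^{-1/2}\chi(2\lambda t-r)\,b(\theta),\qquad w_j(x)=\int_y^xA_j,\qquad
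u_j=a\,e^{iw_j}e^{i\lambda(r-\lambda t)},
$$
where $A_j$ is integrated along the geodesic. Then $u_j\in\mathscr D$ and
$\norm{w_j}_{\CC^2(\M)}\leq C$. Moreover
\begin{equation}\label{transport}
\p_ta+2\lambda\p_ra+\lambda(\Delta r)a=0,\qquad \p_rw_j=\seq{A_j,dr}.
\end{equation}
Integrating first in $t$, we find for every $F\in\CC(\M)$ that
\begin{equation}\label{average}
2\lambda\int_Qa^2F\dv\,dt=\int_{S_y\M_1}b(\theta)^2\Big(\int_{\gamma_\theta}F\,ds\Big)d\theta .
\end{equation}
In particular $\int_Qa^2\dv\,dt\leq Ch^5$.

\begin{lemma}\label{packet}
Let $B$ be a real smooth $1$-form in a fixed bounded subset of $\CC^1(\M,T^*\M)$. For
$j,j'\in\{1,2\}$,
$$
\|P_{B,V_{j'}}u_j\|_*\leq C\big(h^3+\norm{B-A_j}_{L^\infty}\big),\qquad
\norm{u_2}_{H^{2,1}(\Sigma)}\norm{u_j}_{L^2(\Sigma)}\leq Ch^{-17}.
$$
\end{lemma}

\begin{proof}
The amplitude $c_j=ae^{iw_j}$ is supported in a time interval of length $C\lambda^{-1}$, and
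\begin{equation}\label{amp}
\norm{\p_t^mc_j(t)}_{H^l(\M)}\leq C\lambda^mh^{-l},\qquad 0\leq l,m\leq2 .
\end{equation}
From $|dr|=1$ and \eqref{transport} we compute
\begin{align*}
e^{-i\lambda(r-\lambda t)}P_{B,V_{j'}}u_j
&=i\big(\p_t+2\lambda\p_r-2i\lambda\seq{B,dr}+\lambda\Delta r\big)c_j+\HH_{B,V_{j'}}c_j\\
&=2\lambda\seq{B-A_j,dr}c_j+\HH_{B,V_{j'}}c_j .
\end{align*}
This gives the first estimate, because $\lambda^{-1}h^{-2}=h^3$. By \eqref{amp} and the trace
theorem, $\norm{\p_t^mc_j(t)}_{L^2(\p\M)}\leq C\lambda^mh^{-1}$ and
$\norm{c_j(t)}_{H^1(\p\M)}\leq Ch^{-2}$. Hence
$$
\norm{u_j}_{L^2(\Sigma)}\leq C\lambda^{-1/2}h^{-1},\qquad
\norm{u_2}_{H^{2,1}(\Sigma)}\leq C\lambda^{7/2}h^{-1},
$$
and the product is at most $C\lambda^3h^{-2}=Ch^{-17}$.
\end{proof}

\section{Stable determination of the solenoidal part}

Let $\eta>0$ be any number with $\eta\geq\norm{\Lambda_{A_1,V_1}-\Lambda_{A_2,V_2}}$. The left side
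of \eqref{mainest} is bounded a priori. So it is enough to bound it by $C\eta^\kappa$ when
$\eta\leq\eta_0$, for a small constant $\eta_0$.

\subsection{Preliminary estimates}
\begin{lemma}\label{green}
Let $B$ be a real smooth $1$-form, $W$ a real bounded function, and $P=P_{B,W}$. For all
$u,v\in\mathscr D$,
$$
\abs{\big(\Lambda_{B,W}(u|_\Sigma),v\big)_\Sigma
-\int_Q\Big(\seq{d_Bu,\overline{d_Bv}}-Wu\bar v-i(\p_tu)\bar v\Big)\dv\,dt}
\leq\norm{Pu}_*\norm{Pv}_* .
$$
\end{lemma}

\begin{proof}
Put $N=\p_\nu-iB(\nu)$. By Green's formula, the integral over $Q$ equals
$(Nu,v)_\Sigma-(Pu,v)_Q$. Let $z$ be as in \eqref{duhamel}, so that $Pz=Pu$ and $z|_\Sigma=0$.
Green's formula also gives $(Nz,v)_\Sigma=(Pu,v)_Q-(z,Pv)_Q$. Since
$\Lambda_{B,W}(u|_\Sigma)=Nu-Nz$, the difference to be estimated is exactly $(z,Pv)_Q$. The group
in \eqref{duhamel} is unitary, so $\norm{z(t)}_{L^2}\leq\norm{Pu}_*$ for all $t$.
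\end{proof}

The next inequality serves for both potentials.

\begin{lemma}\label{key}
Let $B$ be as in Lemma \ref{packet}, and suppose that $\Lambda_{B,V_1}=\Lambda_{A_1,V_1}$. For
$j=1,2$,
\begin{multline*}
\abs{\int_Qa^2e^{i(w_2-w_j)}\big(2\lambda\seq{B-A_2,dr}+V\big)\dv\,dt}\\
\leq C\Big(h^{-17}\eta+\big(h^3+\norm{B-A_2}_{L^\infty}\big)\big(h^3+\norm{B-A_j}_{L^\infty}\big)
+h^3\norm{A_2-A_j}_{L^\infty}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Apply Lemma \ref{green} to $(B,V_1)$ and to $(A_2,V_2)$, both times with $u=u_2$ and $v=u_j$, and
subtract. By Lemma \ref{packet}, the boundary term and the two errors are bounded by the right side
above. Because $a$ is real, the difference of the two integrands is
\begin{multline*}
i\seq{B-A_2,\bar u_j\,du_2-u_2\,d\bar u_j}+\big(|B|^2-|A_2|^2-V\big)u_2\bar u_j\\
=-a^2e^{i(w_2-w_j)}\Big(2\lambda\seq{B-A_2,dr}+V+\seq{B-A_2,dw_2+dw_j-B-A_2}\Big).
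\end{multline*}
The last term contributes at most $Ch^5\norm{B-A_2}_{L^\infty}$ to the integral, and is also
bounded by the right side.
\end{proof}

\subsection{End of the proof for the magnetic potential}
Take $B=A_1$ and $j=1$ in Lemma \ref{key}. The right side is at most $C(h^{-17}\eta+h^3)$, and the
term containing $V$ on the left is $O(h^5)$. Along a ray, $w=w_1-w_2$ has derivative
$\seq{A,dr}$ and vanishes until the ray enters $\M$. Therefore
$$
\int_{\gamma_\theta}e^{-iw}\seq{A,dr}\,ds=i\big(e^{-i\I_1A(\theta)}-1\big).
$$
By \eqref{average} and \eqref{lipray}, we obtain
$$
\big|e^{-i\I_1A(\theta_0)}-1\big|\leq C(h+h^{-17}\eta).
$$
Choose $h=\eta^{1/18}$. The geodesic $\gamma_{\theta_0}$ is arbitrary, so for $\eta_0$ small,
$$
\big|e^{-i\I_1A}-1\big|\leq C\eta^{1/18}<2\qquad\text{on }\p_+S\M .
$$
In particular $\I_1A$ never takes the values $\pm\pi$. For each $x\in\p\M$, the function
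$\I_1A(x,\cdot)$ is continuous on the connected half-sphere of inward directions, and it vanishes
for directions nearly tangent to $\p\M$. Hence $|\I_1A|<\pi$ everywhere, and
$$
|\I_1A|\leq\frac\pi2\big|e^{-i\I_1A}-1\big|\leq C\eta^{1/18}.
$$
Since $A^s=A_1^s-A_2^s$, Lemma \ref{smooth} now gives the magnetic half of \eqref{mainest}:
\begin{equation}\label{magnetic}
\norm{A^s}_{L^2(\M)}\leq C\eta^{1/36}.
\end{equation}

\section{Stable determination of the electric potential}

By \eqref{sol}, $A^s$ is bounded in $H^k$, and hence in $\CC^1$. As $k/2>n/2$, Sobolev embedding,
interpolation and \eqref{magnetic} give
$$
\norm{A^s}_{L^\infty}\leq C\norm{A^s}_{H^{k/2}}
\leq C\norm{A^s}_{L^2}^{1/2}\norm{A^s}_{H^k}^{1/2}\leq C\eta^{1/72}.
$$
Write $A=A^s+d\varphi$ with $\varphi|_{\p\M}=0$, and put $B=A_1-d\varphi=A_2+A^s$. By
\eqref{gauge}, Lemma \ref{key} applies to $B$. With $j=2$, it reads
$$
\abs{\int_Qa^2\big(2\lambda\seq{A^s,dr}+V\big)\dv\,dt}
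\leq C\big(h^{-17}\eta+h^6+\norm{A^s}^2_{L^\infty}\big).
$$
By \eqref{average}, the term containing $A^s$ on the left is at most $C\norm{A^s}_{L^\infty}$.
Multiply by $2\lambda=2h^{-5}$, and use \eqref{average} and \eqref{lipray} for the remaining term.
We find
$$
|\I_0V(\theta_0)|\leq C\big(h+h^{-5}\eta^{1/72}+h^{-22}\eta\big).
$$
The choice $h=\eta^{1/432}$ gives $\norm{\I_0V}_{L^\infty}\leq C\eta^{1/432}$. By Lemma \ref{lip},
$$
\norm{V_1-V_2}_{L^2(\M)}\leq C\eta^{1/4320}.
$$
Together with \eqref{magnetic}, this proves Theorem \ref{main}.\qed

\end{document}
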